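\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dist}{\operatorname{dist}}

\title[Ideal rigidity for WCOs]{Factorization and ideal rigidity for weighted composition operators on the Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a bounded sum of $N$ weighted composition operators with distinct symbols, acting from $\F^p(\C^n)$ to $\F^q(\C^m)$, where $0<p,q\le\infty$. We show that each summand is a sum of $2N$ operators $ATB$, with $A$ and $B$ bounded and independent of the weights, and that the number $2N$ is optimal. Hence $T$ belongs to an arbitrary operator ideal if and only if all its summands do. When $p=q=2$, the singular values of $T$ dominate those of each summand after the index is dilated by any factor larger than $N$, and no factor smaller than $N$ suffices in general. We also obtain the Reproducing Kernel Thesis in all dimensions and for all exponents.
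\end{abstract}

\maketitle

\section{Introduction}

For $0<p\le\infty$, the Fock space $\F^p(\C^d)$ consists of the entire functions $f$ on $\C^d$ with
$$
\tn f_p:=\bigl\|fe^{-|\cdot|^2/2}\bigr\|_{L^p(\C^d,\,dV)}<\infty ,
$$
where $dV$ is Lebesgue measure. Other Gaussian parameters reduce to this one by a dilation of the variable. See \cite{Zhu} for background. We fix dimensions $m,n\ge1$ and write
$$
X:=\F^p(\C^n),\qquad Y:=\F^q(\C^m).
$$
An entire {\em symbol} $\varphi:\C^m\to\C^n$ and an entire {\em weight} $\psi:\C^m\to\C$ induce the weighted composition operator (WCO) $W_{\psi,\varphi}f:=\psi\cdot(f\circ\varphi)$. Following \cite{CCKT}, we call a finite sum of WCOs {\em canonical} if its symbols are pairwise distinct and none of its weights vanishes identically.

Composition operators on the Fock space were first studied by Carswell, MacCluer and Schuster \cite{CMS}. For single WCOs, see \cite{Le,TK2}. Choe, Izuchi and Koo \cite{CIK} discovered that two composition operators cannot cancel each other, and Tien and Khoi \cite{TK1} treated differences of WCOs in one variable. Cho, Choe, Koo and Tien \cite{CCKT} proved, for $m=n=1$ and $0<p,q\le\infty$, that a canonical sum of any length is bounded or compact exactly when its summands are. They also characterized both properties by a test on reproducing kernels. Lin, Lu, Yang and Zu \cite{LLYZ} obtained essential norm estimates and rigidity for the Schatten classes on $\F^2(\C)$. Most recently, Yang and Yang \cite{YY} proved rigidity for boundedness and compactness when $m=n$ is arbitrary and $p,q<\infty$, and for the Schatten classes on $\F^2(\C^n)$.

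These results are proved one class of operators at a time, through a criterion for membership in that class. Our goal is an operator identity that expresses each summand in terms of the sum, and so gives rigidity for all operator ideals at once.

To state the results, put $J:=\{1,\dots,N\}$ and
$$
W_j:=W_{\psi_j,\varphi_j}\quad(j\in J),\qquad T:=\sum_{j\in J}W_j .
$$
By an {\em ideal} we mean a linear space $\mathcal I$ of bounded operators from $X$ to $Y$ such that $ASB\in\mathcal I$ whenever $S\in\mathcal I$, $A$ is bounded on $Y$, and $B$ is bounded on $X$. No norm or closedness condition is imposed.

\begin{thm}\label{thm:main1}
Let $0<p,q\le\infty$ and let $T:X\to Y$ be a bounded canonical sum. Then the symbols are affine, and there are bounded operators $A_{ji}$ on $Y$ and $B_i$ on $X$, depending on the symbols but not on the weights, such that
\begin{equation}\label{eq:main}
W_j=\sum_{i=1}^{2N}A_{ji}TB_i\qquad(j\in J).
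\end{equation}
In particular, for every ideal $\mathcal I$ the following are equivalent:
\begin{enumerate}
\item[(a)] $T\in\mathcal I$;
\item[(b)] $W_j\in\mathcal I$ for each $j\in J$.
\end{enumerate}
\end{thm}

This contains the rigidity theorems for sums of WCOs quoted above, and adds infinite exponents in several variables. It applies equally to nuclear, absolutely summing and Schatten--Lorentz operators, and to operators with exponentially decaying singular values. By \eqref{eq:main}, we also have $\|T\|_{\mathcal I}\approx\sum_j\|W_j\|_{\mathcal I}$ for every ideal quasi-norm, and $\dist(T,\mathcal I)\approx\sum_j\dist(W_j,\mathcal I)$ for every ideal, with constants independent of the weights. The second relation includes the essential norm.

Identity \eqref{eq:main} is the case $r=1$ of the next theorem. We give $X^r$ and $Y^r$ the quasi-norms of the $\ell^p$-sum and the $\ell^q$-sum, respectively, and write $S^{(r)}$ for the direct sum of $r$ copies of an operator $S$.

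\begin{thm}\label{thm:main2}
Let $0<p,q\le\infty$ and let $r$ be a positive integer.
\begin{enumerate}
\item[(a)] Let $\varphi_1,\dots,\varphi_N$ be distinct affine maps and put $M:=N(r+1)$. There are bounded operators $B:X^r\to X^M$ and $A_j:Y^M\to Y^r$ such that
$$
W_j^{(r)}=A_jT^{(M)}B\qquad(j\in J)
$$
for all weights, zero or not, for which $T:X\to Y$ is bounded. Moreover, $\|A_j\|\,\|B\|\le Cr^{2N+\frac1p+\frac1q}$ with $C$ independent of $r$.
\item[(b)] The number $N(r+1)$ is optimal. If $m\ge N\ge2$, there are distinct linear symbols for which no identity $W_1^{(r)}=AT^{(M)}B$, with $A$ and $B$ bounded and independent of the weights, holds when $M<N(r+1)$.
\end{enumerate}
\end{thm}

Let $a_k(S):=\inf\{\|S-R\|:\operatorname{rank}R<k\}$ be the approximation numbers of $S$. For $p=q=2$ these are the singular values. Clearly $a_{Nk+1}(T)\lesssim\sum_ja_{k+1}(W_j)$, and \eqref{eq:main} gives the converse estimate $a_{2Nk+1}(W_j)\lesssim a_{k+1}(T)$ for all $p,q$. On Hilbert spaces we find the exact threshold for the dilation of the index.

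\begin{thm}\label{thm:main3}
Let $p=q=2$.
\begin{enumerate}
\item[(a)] If $T$ is a bounded canonical sum, then
$$
a_{\lfloor(N+\eta)k\rfloor+1}(W_j)\le C\eta^{-(2N+1)}a_{k+1}(T)
$$
for all $j\in J$, $k\ge0$ and $0<\eta\le1$, where $C$ depends only on $m$, $n$ and the symbols. In particular,
\begin{equation}\label{eq:endpoint}
a_{Nk+1}(W_j)\le C(k+1)^{2N+1}a_{k+1}(T).
\end{equation}
\item[(b)] For all $m,n,N$ there is a compact canonical sum such that the ratio $a_{\lfloor\kappa k\rfloor+1}(W_j)/a_{k+1}(T)$ grows exponentially in $k$ for every $j\in J$ and $0<\kappa<N$.
\end{enumerate}
\end{thm}

We do not know whether the polynomial factor in \eqref{eq:endpoint} can be removed; see Remark \ref{rem:end}.

Finally, let $k_w(z):=e^{\ip zw-|w|^2/2}$ and, as in \cite{CCKT}, define the {\em kernel-norm transform} $\widetilde T_q(w):=\tn{Tk_w}_q\in[0,\infty]$. It is lower semicontinuous. Define $s\in[q,\infty]$ by
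$$
\frac1s:=\max\Bigl\{\frac1q-\frac1p,\,0\Bigr\},
$$
and let $C_0$ be the space of continuous functions vanishing at infinity.

\begin{thm}\label{thm:main4}
Let $0<p,q\le\infty$ and let $T$ be a canonical sum.
\begin{enumerate}
\item[(a)] $T:X\to Y$ is bounded if and only if $\widetilde T_q\in L^s$.
\item[(b)] If $p\le q$, then $T$ is compact if and only if $\widetilde T_q\in C_0$.
\item[(c)] If $q<p$, then $T$ is compact whenever it is bounded.
\end{enumerate}
\end{thm}

Theorems \ref{thm:main1} and \ref{thm:main4} together extend all of \cite[Theorems 1.1 and 1.2]{CCKT} to arbitrary dimensions. When $m=n$ and $p,q<\infty$, part (c) is in \cite{YY}, and (a) and (b) are close to estimates in Section 3 of that paper.

The papers \cite{CCKT,LLYZ,YY} isolate one summand at a given point by multiplying a kernel by a Lagrange polynomial. To do this at all points simultaneously one would like bounded multipliers, but the Fock space has no nonconstant ones. We replace them with functions built from the Weierstrass $\sigma$-function of a sparse lattice. The proof has two steps.
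\begin{itemize}
\item {\bf Division.} Any $r$ functions in $X$ are written as combinations of $r+1$ functions from a slightly smaller Fock space, with $\sigma$-functions as coefficients.
\item {\bf Recovery.} On the smaller space there is room for $N$ fixed multipliers $u_\mu$. Lagrange interpolation by elliptic functions recovers every $W_j$ from the $N$ operators $g\mapsto T(u_\mu g)$.
\end{itemize}

Section \ref{sec:prelim} collects the preliminaries, and Section \ref{sec:symbol} shows that the symbols are affine. Theorems \ref{thm:main1} and \ref{thm:main2}(a) are proved in Section \ref{sec:factor}, Theorems \ref{thm:main2}(b) and \ref{thm:main3} in Section \ref{sec:optimal}, and Theorem \ref{thm:main4} in Section \ref{sec:RKT}.

\medskip
{\it Constants.} We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if also $b\lesssim a$. Unless stated otherwise, $C$ may depend on $m,n,p,q$ and the symbols, but not on the weights or on $r$.

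\section{Preliminaries}\label{sec:prelim}

Put $\Lambda:=\mathbb Z+\sqrt{-1}\,\mathbb Z$. For $\nu\in\Lambda^d$, let $Q_\nu$ be the half-open unit cube centered at $\nu$. Put $\tau:=\min\{q,1\}$.

\subsection{Submean estimates}
Let $H$ be a Hermitian form on $\C^d$ with $0\le H(z):=H(z,z)\le2|z|^2$. For entire $f$, the function $y\mapsto f(z+y)e^{-H(y,z)}$ is entire and
\begin{equation}\label{eq:shift}
\bigl|f(z+y)e^{-H(y,z)}\bigr|e^{-H(z)/2}=|f(z+y)|e^{-H(z+y)/2}e^{H(y)/2}.
\end{equation}
By subharmonicity, for $0<p\le\infty$,
\begin{equation}\label{eq:submean}
|f(z)|e^{-H(z)/2}\lesssim\bigl\|fe^{-H/2}\bigr\|_{L^p(\{y:|y-z|<1\})}.
\end{equation}
In particular, $|f(z)|\lesssim\tn f_p\,e^{|z|^2/2}$. By bounded overlap, for each fixed $R>0$,
\begin{equation}\label{eq:sample}
\Bigl\|\Bigl(\sup_{|z-\nu|\le R}|f(z)|e^{-|z|^2/2}\Bigr)_{\nu\in\Lambda^d}\Bigr\|_{\ell^p}\lesssim\tn f_p .
\end{equation}
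Hence the function $f^*(z):=\sup_{|y-z|\le1}|f(y)|e^{-|y|^2/2}$ satisfies
\begin{equation}\label{eq:max}
\|f^*\|_{L^p}\lesssim\tn f_p .
\end{equation}
In the other direction, for each fixed $\delta>0$,
\begin{equation}\label{eq:synth}
\Bigl\|\sum_{\nu\in\Lambda^d}|c_\nu|e^{-\delta|\cdot-\nu|^2}\Bigr\|_{L^p}\lesssim\|(c_\nu)\|_{\ell^p}.
\end{equation}
For $p\le1$ this follows from the subadditivity of $t\mapsto t^p$. For $p>1$ it follows from H\"older's inequality, since $\sum_\nu e^{-\delta|z-\nu|^2}$ is bounded.

\subsection{Reproducing kernels}
We have $|k_w(z)|e^{-|z|^2/2}=e^{-|z-w|^2/2}$, so $\tn{k_w}_p$ does not depend on $w$. The Fock projection
$$
Ph(z):=\pi^{-d}\int_{\C^d}h(y)e^{-|y|^2/2}k_y(z)\,dV(y)
$$
satisfies $Pf=f$ for $f\in\F^\infty(\C^d)$, and hence on every $\F^p(\C^d)$. Since $Th(z)$ is a finite combination of values of $h$, it follows that
\begin{equation}\label{eq:repr}
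Th(z)=\pi^{-n}\int_{\C^n}h(y)e^{-|y|^2/2}\,Tk_y(z)\,dV(y),\qquad h\in\F^\infty(\C^n).
\end{equation}

\begin{lem}\label{lem:P}
If $F\in Y$ and $h$ is a Borel function with $|h|e^{-|\cdot|^2/2}\le F^*$, then $Ph\in Y$ and $\tn{Ph}_q\lesssim\tn F_q$.
\end{lem}

\begin{proof}
The function $Ph$ is entire, because $F^*$ is bounded. Also,
$$
|Ph(z)|e^{-|z|^2/2}\lesssim\int_{\C^m}F^*(y)e^{-|z-y|^2/2}\,dV(y)\lesssim\sum_\nu\Bigl(\sup_{Q_\nu}F^*\Bigr)e^{-|z-\nu|^2/4}.
$$
Apply \eqref{eq:synth} and \eqref{eq:sample}.
\end{proof}

\begin{lem}\label{lem:molecule}
Put $\mathcal G(y):=e^{-\tau|y|^2/4}$. If $w\in\C^n$ and $h$ is entire with $|h(y)|e^{-|y|^2/2}\le e^{-|y-w|^2/4}$ for all $y$, then
$$
\tn{Th}_q^\tau\lesssim\bigl(\mathcal G*\widetilde T_q^{\,\tau}\bigr)(w).
$$
In particular, if $\widetilde T_q\in L^s$, then $\sup\widetilde T_q<\infty$.
\end{lem}

\begin{proof}
For $q\ge1$, apply Minkowski's inequality to \eqref{eq:repr}. For $q<1$, fix $z$ and note that $F(y):=h(y)e^{|y|^2/2}\,\overline{Tk_y(z)}$ is entire. By \eqref{eq:submean} with $H=2|\cdot|^2$, the $L^\infty$-norm of $Fe^{-|\cdot|^2}$ is dominated by its $L^q$-norm, and hence so is its $L^1$-norm. Thus \eqref{eq:repr} gives
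$$
|Th(z)|^q\lesssim\int_{\C^n}\mathcal G(y-w)|Tk_y(z)|^q\,dV(y).
$$
Multiply by $e^{-q|z|^2/2}$ and integrate in $z$. For the last assertion, take $h=k_w$ and use H\"older's inequality, noting that $s\ge\tau$.
\end{proof}

\subsection{The Weierstrass functions}
Let $\sigma$ and $\wp$ be the Weierstrass functions of the lattice $\Lambda$. The function $\sigma$ is entire, has simple zeros exactly on $\Lambda$, and $\sigma'(0)=1$. We use two classical facts. First,
\begin{equation}\label{eq:omega}
\omega(x):=|\sigma(x)|e^{-\pi|x|^2/2}\ \text{ is $\Lambda$-periodic, and so }\ \omega(x)\approx\dist(x,\Lambda);
\end{equation}
see \cite[Chapter 1]{Zhu}. It follows that the entire functions $v_0:=\sigma^2$ and $v_1:=\sigma^2\wp$ satisfy
\begin{equation}\label{eq:v}
|v_0(x)|+|v_1(x)|\lesssim e^{\pi|x|^2}.
\end{equation}
Second, we have the addition formula \cite[Chapter XX]{WW}
\begin{equation}\label{eq:add}
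v_0(x)v_1(y)-v_1(x)v_0(y)=\sigma(x+y)\sigma(x-y).
\end{equation}

\subsection{Single operators}
The next proposition is the usual Fock--Carleson measure argument; compare \cite{HL,TK2}. We include a proof covering all exponents. It is needed only in Section \ref{sec:RKT}.

\begin{prop}\label{prop:single}
A WCO $W=W_{\psi,\varphi}$ is bounded from $X$ to $Y$ if and only if $\widetilde W_q\in L^s$. In that case $W$ is compact provided that $q<p$ or $\widetilde W_q(w)\to0$ as $|w|\to\infty$.
\end{prop}

\begin{proof}
For $\nu\in\Lambda^n$, let $\beta_\nu$ be the norm of $|\psi(z)|e^{(|\varphi(z)|^2-|z|^2)/2}$ in $L^q(\varphi^{-1}(Q_\nu))$. Then $\beta_\nu\lesssim\widetilde W_q(w)$ for $w\in Q_\nu$, and
\begin{equation}\label{eq:cells}
\tn{Wf}_q\le\Bigl\|\Bigl(\beta_\nu\sup_{Q_\nu}|f|e^{-|\cdot|^2/2}\Bigr)_\nu\Bigr\|_{\ell^q}.
\end{equation}
If $\widetilde W_q\in L^s$, then $\beta\in\ell^s$, and $\|W\|\lesssim\|\beta\|_{\ell^s}$ by \eqref{eq:cells}, H\"older's inequality and \eqref{eq:sample}. Under either additional hypothesis, the tails of $\beta$ tend to $0$ in $\ell^s$. Then \eqref{eq:cells} shows that $\tn{Wf_i}_q\to0$ for every bounded sequence in $X$ tending to $0$ locally uniformly. By Montel's theorem, $W$ is compact.

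Conversely, let $W$ be bounded. Then $\widetilde W_q$ is bounded, which settles the case $p\le q$ and shows that each $\beta_\nu$ is finite. Let $q<p$. Take $f=\sum_\nu\pm c_\nu k_\nu$ with $c$ finitely supported and with independent random signs. Then $\tn f_p\lesssim\|c\|_{\ell^p}$ by \eqref{eq:synth}. Changing the sign of one term shows that $\mathbb E|f(w)|^q\ge\frac12|c_\nu k_\nu(w)|^q$ for all $w$ and $\nu$. Using this for $w\in Q_\nu$, we get
$$
\sum_\nu|c_\nu\beta_\nu|^q\lesssim\mathbb E\tn{Wf}_q^q\lesssim\|W\|^q\|c\|_{\ell^p}^q .
$$
Choosing $c_\nu=\beta_\nu^{s/p}$ on finite sets gives $\beta\in\ell^s$. By \eqref{eq:cells}, $\widetilde W_q^q(w)\lesssim\sum_\nu\beta_\nu^qe^{-q|w-\nu|^2/4}$. So $\widetilde W_q\in L^s$ by \eqref{eq:synth} with exponent $s/q$.
\end{proof}

\section{The Symbol Rigidity}\label{sec:symbol}

The argument in this section is that of \cite[Lemma 3.1]{CCKT} and \cite[Lemma 3.1]{YY}, which rests on the logarithmic averaging in \cite{Le}. We give it in the form we need. Constants in this section may depend on $T$.

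\begin{prop}\label{prop:affine}
If $T$ is a canonical sum and $\sup\widetilde T_q<\infty$, then every $\varphi_j$ is affine.
\end{prop}

\begin{proof}
Choose a linear functional $\ell$ on $\C^n$ for which the functions $x_j:=\ell\circ\varphi_j$ are pairwise distinct. Put $\Phi:=(\varphi_1,\dots,\varphi_N)$. Since $|Tk_y(z)|\lesssim e^{|z|^2/2}$, formula \eqref{eq:repr} gives $|Th(z)|\lesssim\tn h_1e^{|z|^2/2}$. Fix $z$ and $j$, and take
$$
h(w):=k_{\varphi_j(z)}(w)\prod_{i\ne j}\bigl(\ell(w)-x_i(z)\bigr).
$$
Then $\tn h_1\lesssim(1+|\Phi(z)|)^{N-1}$, and $h(\varphi_i(z))=0$ for $i\ne j$. Hence
$$
|\psi_j(z)|e^{|\varphi_j(z)|^2/2}\prod_{i\ne j}|x_j(z)-x_i(z)|\lesssim(1+|\Phi(z)|)^{N-1}e^{|z|^2/2}.
$$
Multiply over $j$ and absorb the power of $1+|\Phi|$ into the exponential. For the nonzero entire function $\Psi:=\prod_j\bigl(\psi_j\prod_{i\ne j}(x_j-x_i)\bigr)$ we obtain
$$
\log|\Psi(z)|+\tfrac14|\Phi(z)|^2\le C+\tfrac N2|z|^2 .
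$$
Pick $z_0$ with $\Psi(z_0)\ne0$ and average over the sphere $|z-z_0|=R$. The mean of $\log|\Psi|$ is at least $\log|\Psi(z_0)|$, so the mean of $|\Phi|^2$ is $O(R^2)$ as $R\to\infty$. The homogeneous terms of $\Phi$ about $z_0$ are orthogonal on these spheres. Therefore those of degree at least $2$ vanish.
\end{proof}

\section{The Factorization}\label{sec:factor}

In this section we prove Theorem \ref{thm:main2}(a) and deduce Theorem \ref{thm:main1}. The case $N=1$ is trivial. So let $N\ge2$, and let $\varphi_1,\dots,\varphi_N$ be distinct affine maps.

\subsection{Technical preparation}\label{sec:prep}
For a unitary $U$ on $\C^n$ and $c\in\C^n$, the formula
$$
\mathcal Uf(w):=f(Uw+c)e^{-\ip{Uw}c-|c|^2/2}
$$
defines a surjective isometry of $X$, and $W_{\psi,\varphi}\,\mathcal U$ is a WCO with symbol $U\varphi+c$. We may therefore replace $T$ and $W_j$ by $T\mathcal U$ and $W_j\mathcal U$. Let $x_j$ be the first coordinate of $\varphi_j$. Choosing first $U$ and then $c$, we may assume that no member of the finite family of affine functions
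$$
\mathcal H:=\{x_i\pm x_j:\ i\ne j\}
$$
vanishes identically.

The following lemma is a lattice version of the circle argument in \cite[Lemma 3.2]{YY}. We denote the unit circle by $\T$.

\begin{lem}\label{lem:circle}
There are a unit vector $\xi\in\C^m$ and numbers $\delta,\rho_0>0$ with the following property. For $\rho\ge\rho_0$, put
$$
\Omega:=\{z\in\C^m:\ \dist(h(z),\rho\Lambda)\ge\delta\ \text{ for all }h\in\mathcal H\}.
$$
Then there is a Borel function $t:\C^m\to(0,1]$ such that $z+t(z)\zeta\xi\in\Omega$ for all $z\in\C^m$ and $\zeta\in\T$.
\end{lem}

\begin{proof}
Choose $\xi$ so that the directional derivative $\partial_\xi h$ is nonzero for every nonconstant $h\in\mathcal H$. Put $D:=\#\mathcal H+1$. Choose $\delta$ and $\rho_0$ so that
\begin{itemize}
\item $\delta\le|h|\le\rho_0/2$ for constant $h\in\mathcal H$;
\item $2\delta<|\partial_\xi h|/D$ and $2|\partial_\xi h|+2\delta<\rho_0$ for nonconstant $h\in\mathcal H$.
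\end{itemize}
The constant functions then impose no restriction on $\Omega$.

Fix $z$ and a nonconstant $h$. At most one point of $\rho\Lambda$ lies within distance $\delta$ of $\{h(z+\lambda\xi):|\lambda|\le1\}$. So the $\lambda$ with $|\lambda|\le1$ and $\dist(h(z+\lambda\xi),\rho\Lambda)<\delta$ lie in a disk of diameter less than $1/D$. This disk meets at most one of the $D$ circles of radii $1/D,2/D,\dots,1$ about the origin. Hence at least one of these radii works for all $h\in\mathcal H$. Let $t(z)$ be the smallest one. The set of $z$ for which a given radius works is closed, so $t$ is Borel.
\end{proof}

Fix an integer $K_0\ge\rho_0$. Given $r\ge1$, put
$$
K:=K_0+r,\qquad\epsilon:=\frac{\pi}{9K^2},\qquad\rho:=3K\sqrt{2(N-1)},
$$
and let $\Omega$ and $t$ be given by Lemma \ref{lem:circle} for this $\rho$. Note that $K\approx\rho\approx r$ and
\begin{equation}\label{eq:param}
\frac{(N-1)\pi}{\rho^2}=\frac\epsilon2,\qquad 1-\epsilon-\frac\pi9>\frac12 .
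\end{equation}

Write $w=(w_1,w')\in\C\times\C^{n-1}$ and put $H(w):=|w|^2-\epsilon|w_1|^2$. Let $Z$ be the space of entire $g$ with $\|g\|_Z:=\|ge^{-H/2}\|_{L^p}<\infty$. For an entire function $\theta$ of one variable, put
$$
\|\theta\|_\epsilon:=\sup_{x\in\C}|\theta(x)|e^{-\epsilon|x|^2/2}.
$$
We regard $\theta$ as a function of $w_1$, so that
\begin{equation}\label{eq:mult}
\tn{\theta g}_p\le\|\theta\|_\epsilon\|g\|_Z .
\end{equation}

\subsection{Division}
For $0\le l\le r$, put
$$
\Lambda_l:=3l+3K\Lambda,\qquad\theta_l(x):=\sigma\Bigl(\frac{x-3l}{3K}\Bigr)e^{3\epsilon lx-9\epsilon l^2/2}.
$$
Since $K>r$, the sets $\Lambda_l$ are disjoint subsets of $3\Lambda$. The function $\theta_l$ has simple zeros exactly on $\Lambda_l$. By \eqref{eq:omega},
\begin{equation}\label{eq:theta}
|\theta_l(x)|e^{-\epsilon|x|^2/2}=\omega\Bigl(\frac{x-3l}{3K}\Bigr)\approx\frac{\dist(x,\Lambda_l)}r .
\end{equation}
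In particular, $\|\theta_l\|_\epsilon\lesssim1$. The next proof uses a Lagrange series of the kind familiar from interpolation in Fock spaces \cite{SW}.

\begin{lem}\label{lem:division}
There are linear maps $R_0,\dots,R_r:X^r\to Z$, each of norm $\lesssim r^2$, such that every $f=(f_1,\dots,f_r)\in X^r$ satisfies
$$
f_l=\theta_0R_0f+\theta_lR_lf\qquad(1\le l\le r).
$$
\end{lem}

\begin{proof}
For $\gamma\in3\Lambda$, define the entire function
$$
E_\gamma(x):=\frac{\sigma((x-\gamma)/3)}{(x-\gamma)/3}\,e^{(1-\epsilon)\overline\gamma(x-\gamma)}.
$$
It equals $1$ at $\gamma$ and vanishes on the rest of $3\Lambda$. The first factor is $\lesssim e^{\pi|x-\gamma|^2/18}$, and $2\operatorname{Re}\overline\gamma(x-\gamma)=|x|^2-|\gamma|^2-|x-\gamma|^2$. So \eqref{eq:param} gives
$$
|E_\gamma(x)|e^{-(1-\epsilon)|x|^2/2}\lesssim e^{-(1-\epsilon)|\gamma|^2/2}e^{-|x-\gamma|^2/4}.
$$
Define
$$
R_0f(w):=\sum_{l=1}^r\sum_{\gamma\in\Lambda_l}\frac{f_l(\gamma,w')}{\theta_0(\gamma)}E_\gamma(w_1).
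$$
For the points $\gamma$ in this sum, $|\theta_0(\gamma)|\gtrsim r^{-1}e^{\epsilon|\gamma|^2/2}$ by \eqref{eq:theta}. Hence the series converges locally uniformly, and
$$
|R_0f(w)|e^{-H(w)/2}\lesssim r\sum_{l=1}^r\sum_{\gamma\in\Lambda_l}|f_l(\gamma,w')|e^{-(|\gamma|^2+|w'|^2)/2}e^{-|w_1-\gamma|^2/4}.
$$
For fixed $w'$, apply \eqref{eq:synth} and \eqref{eq:sample} in the first variable. Then take the $L^p$-norm in $w'$. This yields $\|R_0f\|_Z\lesssim r\|f\|_{X^r}$.

For $1\le l\le r$, put $F_l:=f_l-\theta_0R_0f$. By \eqref{eq:mult}, $\tn{F_l}_p\lesssim r\|f\|_{X^r}$. Since $F_l$ vanishes when $w_1\in\Lambda_l$, the function $R_lf:=F_l/\theta_l$ is entire. If $\dist(w_1,\Lambda_l)\ge\frac12$, then \eqref{eq:theta} gives
$$
|R_lf(w)|e^{-H(w)/2}\lesssim r|F_l(w)|e^{-|w|^2/2}.
$$
If $\dist(w_1,\Lambda_l)<\frac12$, this estimate applies at every point $(w_1+\zeta,w')$ with $\zeta\in\T$. By \eqref{eq:shift} and the maximum principle, we therefore have $|R_lf|e^{-H/2}\lesssim rF_l^*$ everywhere. Now \eqref{eq:max} gives $\|R_lf\|_Z\lesssim r^2\|f\|_{X^r}$.
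\end{proof}

\subsection{Recovery}
For $0\le\mu\le N-1$, put
$$
u_\mu(x):=v_0(x/\rho)^{N-1-\mu}\,v_1(x/\rho)^\mu .
$$
By \eqref{eq:v} and \eqref{eq:param}, $\|u_\mu\|_\epsilon\lesssim1$.

\begin{lem}\label{lem:recovery}
Let $j\in J$ and $\|\theta\|_\epsilon<\infty$. There are operators $A^\theta_{j\mu}$ on $Y$, $0\le\mu\le N-1$, independent of the weights and of norm $\lesssim r^{2N-2}\|\theta\|_\epsilon$, with the following property. If $g$ is entire and $T(u_\mu g)\in Y$ for all $\mu$, then
$$
W_j(\theta g)=\sum_{\mu=0}^{N-1}A^\theta_{j\mu}T(u_\mu g).
$$
\end{lem}

\begin{proof}
Put
$$
\Delta(x,y):=v_0(x/\rho)v_1(y/\rho)-v_1(x/\rho)v_0(y/\rho).
$$
By \eqref{eq:add} and \eqref{eq:omega},
$$
|\Delta(x,y)|=\omega\Bigl(\frac{x+y}\rho\Bigr)\omega\Bigl(\frac{x-y}\rho\Bigr)e^{\pi(|x|^2+|y|^2)/\rho^2}.
$$
Consequently, for $z\in\Omega$ and $i\ne j$,
\begin{equation}\label{eq:Delta}
|\Delta(x_j(z),x_i(z))|\gtrsim r^{-2}e^{\pi(|x_j(z)|^2+|x_i(z)|^2)/\rho^2}.
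\end{equation}
For $z\in\Omega$, expand the following product in powers of $v_0(x/\rho)$ and $v_1(x/\rho)$:
\begin{equation}\label{eq:lagrange}
\prod_{i\ne j}\frac{\Delta(x,x_i(z))}{\Delta(x_j(z),x_i(z))}=\sum_{\mu=0}^{N-1}c_\mu(z)u_\mu(x).
\end{equation}
The coefficients $c_\mu$ are continuous on $\Omega$. By \eqref{eq:v}, the coefficients of the numerator are $\lesssim\prod_{i\ne j}e^{\pi|x_i(z)|^2/\rho^2}$. So \eqref{eq:Delta} and \eqref{eq:param} give $|c_\mu(z)|\lesssim r^{2N-2}e^{-\epsilon|x_j(z)|^2/2}$. Hence the functions $b_\mu:=(\theta\circ x_j)\,c_\mu$ satisfy
$$
|b_\mu|\lesssim r^{2N-2}\|\theta\|_\epsilon\quad\text{on }\Omega .
$$

The product in \eqref{eq:lagrange} equals $1$ at $x=x_j(z)$ and vanishes at $x=x_i(z)$ for $i\ne j$. Since $T(u_\mu g)=\sum_i(u_\mu\circ x_i)\,W_ig$, it follows that
\begin{equation}\label{eq:onOmega}
W_j(\theta g)=\sum_\mu b_\mu\,T(u_\mu g)\quad\text{on }\Omega .
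\end{equation}

To extend this identity to all of $\C^m$, define for $F\in Y$
$$
S_\mu F(z):=\int_\T(b_\mu F)\bigl(z+t(z)\zeta\xi\bigr)\,e^{-t(z)\zeta\ip\xi z}\,\frac{|d\zeta|}{2\pi}.
$$
This is a Borel function of $z$, linear in $F$. By \eqref{eq:shift},
$$
|S_\mu F(z)|e^{-|z|^2/2}\lesssim r^{2N-2}\|\theta\|_\epsilon F^*(z).
$$
So by Lemma \ref{lem:P}, the operator $A^\theta_{j\mu}:=PS_\mu$ is bounded on $Y$ with the required norm. It does not involve the weights.

Apply the mean value property to $\lambda\mapsto W_j(\theta g)(z+\lambda\xi)e^{-\lambda\ip\xi z}$ on the circle $|\lambda|=t(z)$. By \eqref{eq:onOmega}, we obtain
$$
W_j(\theta g)=\sum_\mu S_\mu T(u_\mu g)\quad\text{on }\C^m .
$$
In particular, the entire function $W_j(\theta g)$ belongs to $\F^\infty(\C^m)$, so it is fixed by $P$. Applying $P$ completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[\bf Proof of Theorem \ref{thm:main2}(a)]
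Index the $M=N(r+1)$ coordinates by pairs $(\mu,l)$ with $0\le\mu\le N-1$ and $0\le l\le r$. Define
$$
Bf:=(u_\mu R_lf)_{\mu,l},\qquad
A_j\bigl((F_{\mu l})_{\mu,l}\bigr):=\Bigl(\sum_\mu\bigl[A^{\theta_0}_{j\mu}F_{\mu0}+A^{\theta_l}_{j\mu}F_{\mu l}\bigr]\Bigr)_{1\le l\le r}.
$$
By \eqref{eq:mult} and Lemmas \ref{lem:division} and \ref{lem:recovery}, we have $\|B\|\lesssim r^{2+1/p}$ and $\|A_j\|\lesssim r^{2N-2+1/q}$. If $T$ is bounded, then $T(u_\mu R_lf)\in Y$ for all $\mu$ and $l$. The same two lemmas then give
$$
W_jf_l=W_j(\theta_0R_0f)+W_j(\theta_lR_lf)=\bigl(A_jT^{(M)}Bf\bigr)_l
$$
for $1\le l\le r$, as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main1}]
Since $T$ is bounded, so is $\widetilde T_q$. Thus the symbols are affine by Proposition \ref{prop:affine}. Theorem \ref{thm:main2}(a) with $r=1$ is \eqref{eq:main}, which shows that (a) implies (b). The converse holds because $\mathcal I$ is a linear space.
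\end{proof}

\section{Optimality and Singular Values}\label{sec:optimal}

\begin{proof}[\bf Proof of Theorem \ref{thm:main2}(b)]
Fix $b>0$ with $N(r+1)b^2<1$, and put
$$
\varphi_j(z):=(bz_j,0,\dots,0)\qquad(j\in J).
$$
Suppose that $M<N(r+1)$ and that $W_1^{(r)}=AT^{(M)}B$ for all weights making $T$ bounded. The trivial extension $\F^p(\C)\to X$ is bounded. So is the restriction $X\to\F^p(\C)$ to the first axis, by \eqref{eq:submean} in the variable $w'$. Composing $B$ with these two maps, we may assume that $n=1$.

\medskip\noindent{\bf Step 1: Linear relations.}
Call an entire function $\psi$ {\em admissible} if $|\psi(z)|=O(e^{Mb^2|z|^2/2})$. Since $(M+1)b^2<1$, each $W_{\psi,\varphi_i}$ is then bounded. Taking $\psi_i=\psi$ and the other weights zero, we get
\begin{equation}\label{eq:module}
A\bigl[\psi\cdot(Bf)\circ\varphi_i\bigr]=\delta_{1i}\,\psi\cdot f\circ\varphi_1\qquad(f\in X^r,\ i\in J).
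\end{equation}
(If the identity is assumed only for nonzero weights, \eqref{eq:module} follows by subtracting two instances of it.)

Let $\mathbb F$ be the field of meromorphic functions on $\C^m$. We claim that, for finite families $c_{i\alpha}\in\mathbb F$ and $f_{i\alpha}\in X^r$,
\begin{equation}\label{eq:relation}
\sum_{i,\alpha}c_{i\alpha}\,(Bf_{i\alpha})\circ\varphi_i=0
\ \Longrightarrow\
\sum_\alpha c_{j\alpha}\,f_{j\alpha}\circ\varphi_j=0\ \text{ for each }j\in J.
\end{equation}
The vectors $(Bf_{i\alpha})\circ\varphi_i\in\mathbb F^M$ have entire entries that are $O(e^{b^2|z|^2/2})$. By Cramer's rule, the $\mathbb F$-space of relations among them is spanned by relations whose coefficients are $0$ or, up to sign, minors of order at most $M$. Such coefficients are admissible. For these relations, \eqref{eq:module} gives the conclusion with $j=1$. By $\mathbb F$-linearity it holds for all relations. Interchanging the variables $z_1$ and $z_j$ gives the conclusion for any $j$.

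\medskip\noindent{\bf Step 2: Counting dimensions.}
Let $e_1,\dots,e_r\in X^r$ be the constant coordinate vectors. For $f=(f_1,\dots,f_r)\in X^r$, define an entire $\C^M$-valued function by
$$
Df:=Bf-\sum_{l=1}^rf_l\,Be_l .
$$
Let $V\subset\C^M$ be the span of all values of all the functions $Df$, and put $v:=\min\{N,\dim V\}$. Choose $g_1,\dots,g_v\in X^r$ and $y_1,\dots,y_v\in\C$ so that the vectors $Dg_j(y_j)$ are linearly independent. Since $z_1,\dots,z_v$ are independent variables, the functions $d_j:=(Dg_j)\circ\varphi_j$ are linearly independent over $\mathbb F$.

We show that the $Nr+v$ vectors
\begin{equation}\label{eq:indep}
(Be_l)\circ\varphi_j\quad(j\in J,\ 1\le l\le r),\qquad d_1,\dots,d_v
\end{equation}
are linearly independent over $\mathbb F$. Suppose that $\sum c_{jl}(Be_l)\circ\varphi_j+\sum c_jd_j=0$. Expand each $d_j$ by the definition of $D$ and apply \eqref{eq:relation}. The terms coming from $d_j$ contribute $c_j\,(g_j-\sum_lg_{j,l}e_l)\circ\varphi_j=0$. Hence $\sum_lc_{jl}e_l=0$ for each $j$. So all $c_{jl}$ vanish, and then so do all $c_j$.

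It follows that $Nr+v\le M<Nr+N$. Thus $v=\dim V$, and every $V$-valued entire function on $\C^m$ lies in the $\mathbb F$-span of $d_1,\dots,d_v$.

\medskip\noindent{\bf Step 3: Liouville's theorem.}
Let $\lambda$ be a linear functional on $\C^M$ that vanishes on $V$, and put $h:=\lambda(Be_1)$. For $f\in X$ we have $\lambda(D(fe_1))=0$, that is, $\lambda(B(fe_1))=hf$. So multiplication by $h$ is bounded on $\F^p(\C)$. Applying it to $k_x$ and evaluating at $x$ shows that $h$ is bounded, hence constant. As $\lambda$ was arbitrary, the function $(Be_1)\circ\varphi_1-(Be_1)\circ\varphi_2$ is $V$-valued. It therefore lies in the $\mathbb F$-span of $d_1,\dots,d_v$, which contradicts the independence of \eqref{eq:indep}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main3}]
For a bounded operator $S$ between Hilbert spaces, the spectral theorem gives $a_i(S^{(r)})=a_{\lceil i/r\rceil}(S)$. The symbols are affine by Proposition \ref{prop:affine}. So Theorem \ref{thm:main2}(a), with $M=N(r+1)$, yields
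$$
a_{\lfloor Mk/r\rfloor+1}(W_j)=a_{Mk+1}\bigl(W_j^{(r)}\bigr)\lesssim r^{2N+1}a_{Mk+1}\bigl(T^{(M)}\bigr)=r^{2N+1}a_{k+1}(T).
$$
Taking $r=\lceil N/\eta\rceil$, so that $M/r\le N+\eta$, proves the first estimate in (a). The choice $\eta=1/(k+1)$ gives \eqref{eq:endpoint}.

For (b), let $0<b<1$ and let $\zeta$ be a primitive $N$-th root of unity. Put $\psi_j\equiv1$ and $\varphi_j(z):=(b\zeta^jz_1,0,\dots,0)$. The monomials form orthogonal bases of $X$ and $Y$. Each $W_j$ maps $w_1^l$ to $(b\zeta^j)^lz_1^l$ and annihilates the monomials involving other variables. Thus $Tw_1^l=Nb^lz_1^l$ if $N$ divides $l$, and $Tw_1^l=0$ otherwise. With $c:=\pi^{(m-n)/2}$, we get
$$
a_{k+1}(W_j)=c\,b^k,\qquad a_{k+1}(T)=c\,Nb^{Nk}.
$$
The ratio in (b) is therefore at least $N^{-1}b^{-(N-\kappa)k}$.
\end{proof}

\section{The Reproducing Kernel Thesis}\label{sec:RKT}

The recovery lemma also compares the kernel-norm transform of a summand with that of the sum.

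\begin{prop}\label{prop:transform}
If $T$ is a canonical sum and $\sup\widetilde T_q<\infty$, then
$$
\tn{W_jk_w}_q^\tau\lesssim\bigl(\mathcal G*\widetilde T_q^{\,\tau}\bigr)(w)\qquad(w\in\C^n,\ j\in J).
$$
\end{prop}

\begin{proof}
For $N=1$ this is Lemma \ref{lem:molecule}, so let $N\ge2$. The symbols are affine by Proposition \ref{prop:affine}. The isometry $\mathcal U$ of Section \ref{sec:prep} maps $k_w$ to a unimodular multiple of $k_{U^*(w-c)}$, so it only composes the transforms with a rigid motion. We may thus use the setting of Section \ref{sec:factor}, with $r=1$.

Fix $w$, and put $\theta(x):=e^{\epsilon(x\overline w_1-|w_1|^2/2)}$ and $g:=k_w/\theta$. Since $|\theta(x)|=e^{\epsilon(|x|^2-|x-w_1|^2)/2}$, we have $\|\theta\|_\epsilon=1$ and
$$
|(u_\mu g)(y)|e^{-|y|^2/2}\lesssim e^{-|y-w|^2/2+\epsilon|y_1-w_1|^2/2}\le e^{-|y-w|^2/4}.
$$
Lemma \ref{lem:molecule} gives $\tn{T(u_\mu g)}_q^\tau\lesssim(\mathcal G*\widetilde T_q^{\,\tau})(w)<\infty$. Now apply Lemma \ref{lem:recovery} to $W_jk_w=W_j(\theta g)$.
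\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main4}]
Suppose that $T$ is bounded. By Theorem \ref{thm:main1}, so is each $W_j$. By Proposition \ref{prop:single}, the transform of each $W_j$ lies in $L^s$, and hence so does $\widetilde T_q$. If $q<p$, the same proposition shows that each $W_j$ is compact, which proves (c).

Conversely, let $\widetilde T_q\in L^s$. Then $\sup\widetilde T_q<\infty$ by Lemma \ref{lem:molecule}. Proposition \ref{prop:transform} and Young's inequality in $L^{s/\tau}$ show that the transform of each $W_j$ lies in $L^s$. So each $W_j$ is bounded by Proposition \ref{prop:single}. This proves (a).

For (b), let $p\le q$. If $\widetilde T_q\in C_0$, then $\mathcal G*\widetilde T_q^{\,\tau}\in C_0$, and Propositions \ref{prop:transform} and \ref{prop:single} show that each $W_j$ is compact. Conversely, let $T$ be compact. The map $w\mapsto k_w$ is continuous into $X$, so $\widetilde T_q$ is continuous. The functions $Tk_w$ form a relatively compact subset of $Y$ and tend to $0$ pointwise as $|w|\to\infty$. Hence $\tn{Tk_w}_q\to0$.
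\end{proof}

\begin{rem}\label{rem:end}
By Theorem \ref{thm:main3}, on Hilbert--Fock spaces the infimum of the factors $\kappa$ for which $a_{\lfloor\kappa k\rfloor+1}(W_j)\lesssim a_{k+1}(T)$ holds for all bounded canonical sums of length $N$ is exactly $N$. We have not decided whether this infimum is attained. At $\kappa=N$ we have only \eqref{eq:endpoint}. Theorem \ref{thm:main2}(b) shows that, for $N\ge2$, the endpoint cannot be reached in general through a factorization of $W_j^{(r)}$ through $T^{(Nr)}$ that is independent of the weights.
\end{rem}

\begin{thebibliography}{CCKT}

\bibitem[CMS]{CMS} B. Carswell, B. MacCluer and A. Schuster, {\em Composition operators on the Fock space}, Acta Sci. Math. (Szeged) 69 (2003), 871--887.

\bibitem[CCKT]{CCKT} H. R. Cho, B. R. Choe, H. Koo and P. T. Tien, {\em The rigidity phenomenon for weighted composition operators on the Fock spaces}, arXiv:2611.26206.

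\bibitem[CIK]{CIK} B. R. Choe, K. H. Izuchi and H. Koo, {\em Linear sums of two composition operators on the Fock space}, J. Math. Anal. Appl. 369 (2010), 112--119.

\bibitem[HL]{HL} Z. Hu and X. Lv, {\em Toeplitz operators from one Fock space to another}, Integral Equations Operator Theory 70 (2011), 541--559.

\bibitem[Le]{Le} T. Le, {\em Normal and isometric weighted composition operators on the Fock space}, Bull. London Math. Soc. 46 (2014), 847--856.

\bibitem[LLYZ]{LLYZ} Z. Lin, Y. Lu, R. Yang and C. Zu, {\em Finite sums of weighted composition operators on the Fock space}, arXiv:2611.19948.

\bibitem[SW]{SW} K. Seip and R. Wallst\'en, {\em Density theorems for sampling and interpolation in the Bargmann--Fock space II}, J. Reine Angew. Math. 429 (1992), 107--113.

\bibitem[TK1]{TK1} P. T. Tien and L. H. Khoi, {\em Differences of weighted composition operators between the Fock spaces}, arXiv:1708.06924.

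\bibitem[TK2]{TK2} P. T. Tien and L. H. Khoi, {\em Weighted composition operators between Fock spaces in several variables}, arXiv:1801.08279.

\bibitem[WW]{WW} E. T. Whittaker and G. N. Watson, {\em A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem[YY]{YY} R. Yang and Z. Yang, {\em Finite sums of weighted composition operators on Fock spaces over $\C^n$}, arXiv:2612.44097.

\bibitem[Zhu]{Zhu} K. Zhu, {\em Analysis on Fock Spaces}, Graduate Texts in Mathematics 263, Springer, 2012.

\end{thebibliography}

\end{document}
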